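\documentclass[11pt,a4paper]{amsart}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\pdim}{\mathsf{pd}}
\DeclareMathOperator{\injdim}{\mathsf{id}}
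\DeclareMathOperator{\gldim}{\mathsf{gldim}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\rHd}{\mathsf{rHd}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\newcommand{\ldom}{\text{-}\mathsf{domdim}}
\newcommand{\lmod}{\text{-}\mathsf{mod}}
\newcommand{\rmod}{\mathsf{mod}\text{-}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\Dsg}{\mathsf{D}_{sg}}
\newcommand{\Dfd}{\mathsf{D}_{fd}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\baselineskip=14pt

\title{Relative Auslander pairs from perverse sheaves and algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a topological meaning to the relative Auslander pairs of Cruz and Psaroudakis. Let $X$ be a projective variety stratified by affine spaces, let $A$ be the algebra describing its perverse sheaves, and let $Q$ be the sum of the indecomposable tilting sheaves other than the skyscraper. We prove that the dominant dimension of $A$ relative to $Q$ is twice the rectified homological depth of $X$. Hence $(A,Q)$ is a relative Auslander pair exactly when the shifted constant sheaf is perverse. The endomorphism algebra of $Q$ is Iwanaga--Gorenstein exactly when $X$ is a homology manifold, and its singularity category is always the cluster category of the chains on the loop space of $X$. The same method gives relative Auslander pairs of every even dimension for every simple algebraic group in characteristic at least the Coxeter number. It also gives Auslander-type correspondences between symplectic and orthogonal Schur algebras and Brauer algebras.
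\end{abstract}

\maketitle

\section{Introduction}

Auslander's correspondence \cite{Au} encodes a module category of finite type in an algebra $A$ with $\gldim A\leq 2\leq \mathsf{domdim}\,A$. Iyama \cite{Iy} showed that the same inequalities with $2$ replaced by $d$ describe the endomorphism algebras of cluster tilting modules, and Iyama and Solberg \cite{IS} found the Gorenstein version. These inequalities are very restrictive, and few of the algebras of Lie theory satisfy them.

Cruz and Psaroudakis \cite{CP1} measured dominant dimension against an arbitrary self-orthogonal module $Q$. A relative $d$-Auslander pair $(A,Q)$ is defined by $\gldim A\leq d\leq Q\ldom_AA$. In \cite{CP2} they proved an Auslander-type correspondence between such pairs, subject to $d\geq \pdim Q+\injdim Q+2$, and certain quasi-precluster tilting modules. The motivating examples are the Schur algebras $S(2,2n)$ in characteristic two, together with tensor space \cite{CE1}. Cruz and Erdmann later added $S(p,2p)$ in characteristic $p$, by explicit calculation with Young modules \cite{CE2}. The introduction of \cite{CP2} predicts many more examples among Schur algebras, possibly also for other classical groups.

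The aim of this paper is to explain where such pairs come from and to confirm this prediction in every Lie type. The explanation is topological.

Let $k$ be a field. Let $X$ be a connected complex projective variety of dimension $n\geq1$, possibly reducible, with a Whitney stratification by affine spaces. Schubert varieties and their finite unions are the basic examples. The perverse sheaves of $k$-vector spaces constructible along the strata are the modules over a quasi-hereditary algebra $A_X$. Let $T$ be its basic characteristic tilting module. Write $Q_X$ for the module obtained by deleting the skyscraper sheaf from $T$, and put $\Lambda_X=\End(Q_X)^{op}$. The \emph{rectified homological depth} $\rHd(X)$ is the lowest degree in which the constant sheaf $k_X$ has non-zero perverse cohomology, see \cite{MS}. It is the invariant that governs Lefschetz theorems for singular varieties.

\begin{thmA}\textnormal{(see Theorem~\ref{thm:geometry})}
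We have
\[
\gldim A_X=2\dim X\qquad\text{and}\qquad Q_X\ldom_{A_X}A_X=2\rHd(X).
\]
A proper direct summand $Q'$ of $T$ forms a relative Auslander pair with $A_X$ if and only if $Q'\cong Q_X$ and $k_X[n]$ is perverse. If these conditions hold, and $X$ is irreducible or has second Betti number one, then $Q_X$ is a $(2n,l,l)$-quasi-precluster tilting $\Lambda_X$-module, where $l=\pdim Q_X$.
\end{thmA}

So every such variety which is a local complete intersection gives a relative Auslander pair, over every field. In particular, so does the principal block of every parabolic category $\mathcal O$. The proof uses only one formal property of $A_X$, which we call a \emph{pure length function} (Definition~\ref{def:pure}). We verify this property directly for algebraic groups, and obtain our second main result.

\begin{thmB}\textnormal{(see Theorems~\ref{thm:groups} and~\ref{thm:tensor})}
Let $k$ be algebraically closed of characteristic $p>0$, and let $n\geq1$.
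\begin{enumerate}[\normalfont(i)]
\item Let $G$ be simple and simply connected, with Coxeter number $h\leq p$. Let $A$ be the truncation of the principal block of $G$ to the weights $w\cdot0$ with $\ell(w)\leq n$. Let $Q$ be the sum of its non-trivial indecomposable tilting modules. Then $(A,Q)$ is a relative $2n$-Auslander pair.
\item Let $G$ be $\mathrm{Sp}_{2N}$ or $\mathrm{SO}_{2N}$, with natural module $V$. If $p\mid N$ and $2n<p$, then the Schur algebra $S_G(2n)$ and $V^{\otimes 2n}$ form a relative $2n$-Auslander pair.
\end{enumerate}
In both cases the global dimension is $2n$ and the pair lies in the range of the correspondence of \cite{CP2}. In particular, the Brauer algebra $B_{2n}(0)$ has a quasi-precluster tilting module with endomorphism algebra $S_G(2n)$.
\end{thmB}

For $G=\mathrm{SL}_2$ and $p=2$, part (i) is the known family $S(2,2n)$.

Our last result concerns the other side of the correspondence. We write $\Dsg(\Lambda)$ for the singularity category of right $\Lambda$-modules. When $\Lambda$ is Iwanaga--Gorenstein, this is the stable category of Cohen--Macaulay modules. Let $C_*(\Omega X)$ be the dg algebra of chains, with coefficients in $k$, on the based loop space of $X$.

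\begin{thmC}\textnormal{(see Theorem~\ref{thm:loops})}
For every $X$ as above there is a triangle equivalence
\[
\Dsg(\Lambda_X)\simeq \per C_*(\Omega X)\big/\thick k .
\]
The algebra $\Lambda_X$ has infinite global dimension. It is Iwanaga--Gorenstein if and only if $X$ is a $k$-homology manifold, and in that case its self-injective dimension is $2\pdim Q_X$.
\end{thmC}

The quotient on the right is the construction by which Amiot and Guo define cluster categories \cite{Am,Gu}. It depends only on the homotopy type of $X$.

Several ingredients have precedents. The doubling of homological dimensions in the presence of a duality is due to Mazorchuk--Ovsienko \cite{MO}, Fang--Koenig \cite{FK} and Cruz--Erdmann \cite{CE1}. For global dimensions of perverse sheaves and of algebraic groups, see \cite{CW} and \cite{Pa}. The place of the trivial module in the tilting coresolution of a Weyl module was found by Gruber \cite{Gr}; compare the BGG resolutions of \cite{BHN} and the functor of \cite{BFRSW}. Our treatment of singularity categories follows the approach of Kalck--Yang \cite{KY}. For Temperley--Lieb algebras, a dg algebra of planar loops governing their homology is studied in \cite{BBRS}. The new points are the identification of relative dominant dimension with depth, the resulting families of pairs, and Theorem~C. We classify relative Auslander pairs only among the summands of $T$, and Theorem~B does not treat singular blocks or small characteristics in general.

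The paper is organised as follows. Section~\ref{sec:prelim} recalls relative dominant dimension and minimal tilting complexes. In Section~\ref{sec:pure}, we compute the dominant dimension relative to any summand of $T$ (Proposition~\ref{prop:domdim}), introduce pure length functions, and prove the algebraic form of Theorem~A. In Section~\ref{sec:main}, we prove Theorems~A and~B. Section~\ref{sec:examples} contains examples. In Section~\ref{sec:sing}, we prove Theorem~C.

\section{Preliminaries}\label{sec:prelim}

Algebras and modules are finite-dimensional over $k$, and $D=\Hom_k(-,k)$. Complexes are graded cohomologically. For a complex $F$, we write $\inf F$ for the least $i$ with $H^i(F)\neq0$.

\begin{Def}[\cite{Cr,CP1}]\label{def:domdim}
Let $Q\in A\lmod$. The \textbf{relative dominant dimension} $Q\ldom_AA$ is the supremum of all $r$ for which there is an exact sequence $0\to A\to Q^1\to\cdots\to Q^r$, with $Q^i\in\add Q$, such that
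\[
\Hom_A(Q^r,Q)\to\cdots\to\Hom_A(Q^1,Q)\to\Hom_A(A,Q)\to0
\]
is exact. It is zero if there is no such $r\geq 1$. The pair $(A,Q)$ is a \textbf{relative $d$-Auslander pair} if $\Ext^{i}_A(Q,Q)=0$ for all $i>0$ and $\gldim A\leq d\leq Q\ldom_AA$.
\end{Def}

We use the following part of the correspondence of Cruz and Psaroudakis, and refer to their paper for the definition of quasi-precluster tilting modules.

\begin{Theorem}[{\cite[Theorem~A and Section~5]{CP2}}]\label{thm:CP}
Let $(A,Q)$ be a relative $d$-Auslander pair with $l=\pdim Q$, $m=\injdim Q$ and $d\geq l+m+2$. Put $\Lambda=\End_A(Q)^{op}$. Then $Q$ is a $(d,m,l)$-quasi-precluster tilting right $\Lambda$-module, $A\cong\End_\Lambda(Q)$, and
\[
\add Q_\Lambda=\{M\mid \Ext^i_\Lambda(M,Q)=0=\Ext^j_\Lambda(Q,M)\text{ for }1\leq i\leq m,\ 1\leq j\leq d-m-2\}.
\]
\end{Theorem}

From now on, $A$ is a split quasi-hereditary algebra with poset $W$ and a simple preserving duality $(-)^\natural$. See \cite{Ri} and \cite[Appendix]{Do} for background. We write $L(w)$, $\Delta(w)$, $\nabla(w)$ and $T(w)$ for the simple, standard, costandard and indecomposable tilting modules, and $T=\bigoplus_wT(w)$. We have $\Delta(w)^\natural\cong\nabla(w)$, $T(w)^\natural\cong T(w)$ and $\add A^\natural=\add DA$.

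Put $\cD=\Db(A\lmod)$. This category is equivalent to $\mathsf K^b(\add T)$. So each $F\in\cD$ has a \textbf{minimal tilting complex}, that is, a representative in $\mathsf K^b(\add T)$ with radical differentials. It is unique up to isomorphism.

Let $R=\End_A(T)$. The functor $\Phi=\RHom_A(-,T)$ is a duality from $\cD$ to $\Db(R\lmod)$, with inverse $\RHom_R(-,T)$. It turns minimal tilting complexes into minimal complexes of projectives. Let $L_R(w)$ be the top of $\Phi T(w)$, and define
\[
K_w=\RHom_R(L_R(w),T)\in\cD,\qquad \Psi^i_w(F)=\Hom_{\cD}(K_w,F[i]).
\]

\begin{Lemma}\label{lem:K}
Let $w\in W$ and $F\in\cD$. The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item The dimension of $\Psi^i_w(F)$ is the multiplicity of $T(w)$ in degree $i$ of the minimal tilting complex of $F$. In particular, $\dim\Psi^i_w(F^\natural)=\dim\Psi^{-i}_w(F)$.
\item If $\Hom(F,T(u)[i])$ is $k$ for $(u,i)=(w,0)$ and is zero otherwise, then $F\cong K_w$.
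\item $H^i(K_w)\neq0$ if and only if $\Psi^i_w(A)\neq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\Psi_w^i(F)\cong\Hom(\Phi F,L_R(w)[i])$, which gives (i). The hypothesis of (ii) says that $\Phi F\cong L_R(w)$. Assertion (iii) follows from $DH^i(K_w)\cong\Psi^{-i}_w(DA)$ and (i).
\end{proof}

\section{Pure length functions}\label{sec:pure}

In this section, we find the summands of $T$ which give relative Auslander pairs. We start with a formula valid for every summand. It is a derived form of the doubling results of \cite{FK,CE1}.

\begin{Prop}\label{prop:domdim}
Let $\emptyset\neq I\subseteq W$ and $Q_I=\bigoplus_{w\notin I}T(w)$. Then $Q_I\ldom_AA=2\min_{w\in I}\inf K_w$.
\end{Prop}
\begin{proof}
Let $a\geq0$ be the minimum, attained at $w_0\in I$. Consider a complex
\[
C=(A\to Q^1\to\cdots\to Q^d),\qquad d>2a,
\]
with $A$ in degree zero and $Q^j\in\add Q_I$, such that $\Hom_A(C,Q_I)$ is exact in degrees greater than $-d$. Such complexes are obtained by taking left $\add Q_I$-approximations of successive cokernels. In the same way, every sequence in Definition~\ref{def:domdim} extends to one. It is therefore enough to show that $\inf C=2a$.

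For $j<d$, the composition factors of $H^{-j}(\Phi C)$ are among the $L_R(w)$ with $w\in I$. For $w\in I$ we have
\[
\Hom(\Phi C,L_R(w)[j])\cong\Psi^j_w(C)\cong\Psi^j_w(A).
\]
By Lemma~\ref{lem:K}(iii), this is zero for $j<a$ and non-zero for $(w,j)=(w_0,a)$. It follows that the highest non-zero cohomology of $\Phi C$ is $M=H^{-a}(\Phi C)$, and that there is a surjection $M\to L_R(w_0)$.

For any $R$-module $N$ we have $\inf\RHom_R(N,T)\geq0$. If all composition factors of $N$ are labelled by $I$, then $\inf\RHom_R(N,T)\geq a$. So applying $\Phi^{-1}$ to $\tau_{<-a}\Phi C\to\Phi C\to M[a]$ gives a triangle
\[
\RHom_R(M,T)[-a]\to C\to C'\to\qquad\text{with}\quad\inf C'\geq\min\{2a+1,d\}>2a .
\]
Thus $H^i(C)\cong\Ext_R^{i-a}(M,T)$ for $i\leq2a$, and this vanishes for $i<2a$. The kernel $M'$ of $M\to L_R(w_0)$ satisfies $\Ext_R^{a-1}(M',T)=0$. Hence $\Ext^a_R(M,T)$ contains $\Ext^a_R(L_R(w_0),T)=H^a(K_{w_0})\neq0$.
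\end{proof}

A \textbf{length function} on $A$ is a map $\ell\colon W\to\mathbb Z_{\geq0}$ such that $u<w$ implies $\ell(u)<\ell(w)$, and such that exactly one element $e$ has length zero. Its \textbf{height} is $n=\max\ell$. As $e$ is minimal, $T(e)=\Delta(e)=L(e)$.

\begin{Lemma}\label{lem:bounds}
Let $\ell$ be a length function of height $n$. The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item If $\Psi^i_u(\Delta(w))\neq0$, then either $(u,i)=(w,0)$ or $1\leq i\leq\ell(w)-\ell(u)$.
\item The cohomology of $K_u$ lies in degrees $0,\dots,n-\ell(u)$.
\item $\gldim A\leq2n$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The module $T(w)/\Delta(w)$ is filtered by modules $\Delta(v)$ with $v<w$, so (i) follows by induction. As $A$ has a standard filtration, (ii) follows from (i) and Lemma~\ref{lem:K}(iii). By (i) and induction on the radical of $\Delta(w)$, the minimal tilting complex of $L(w)$ lies in degrees at most $\ell(w)$. By duality it lies in degrees at least $-\ell(w)$. This gives (iii).
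\end{proof}

The relevant case is the one in which $T(e)$ occurs only in the last degree allowed by (i). This leads to the following concept.

\begin{Def}\label{def:pure}
Let $\ell$ be a length function of height $n\geq1$. Write
\[
K=K_e,\qquad\Psi^i=\Psi^i_e,\qquad Q=\bigoplus_{w\neq e}T(w),\qquad m_w=\dim\Psi^{\ell(w)}(\Delta(w)).
\]
We call $\ell$ \textbf{pure} if $\Psi^i(\Delta(w))=0$ whenever $i\neq\ell(w)$, and $m_x\neq0$ for some $x$ of length $n$. The \textbf{depth} of $A$ is
\[
\depth A=\inf K=\min\{i\mid\Psi^i(A)\neq0\}.
\]
\end{Def}

For the rest of this section, $\ell$ is pure of height $n$.

\begin{Lemma}\label{lem:BGG}
The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item $K$ has a finite filtration in $\cD$ with factors $\Delta(w)^{m_w}[-\ell(w)]$, $w\in W$.
\item $\sum_i\dim\Hom(K,K[i])\,q^i=\sum_wm_w^2\,q^{2\ell(w)}$.
\item $1\leq\depth A\leq n$.
\end{enumerate}
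\end{Lemma}
\begin{proof}
The standard modules form a full exceptional collection, with the costandard modules as dual collection. So any $F\in\cD$ has a filtration with factors $\bigoplus_i\Delta(w)[i]\otimes D\Hom(F,\nabla(w)[i])$. Now (i) follows from purity and Lemma~\ref{lem:K}(i). On the factor labelled by $w$, the functors $\Psi^*$ give a space of dimension $m_w^2$ in degree $2\ell(w)$. All these degrees are even, so (ii) follows.

Under $\Phi$, the minimal tilting complex $T(e)\to K^1\to\cdots$ of $K$ becomes the minimal projective resolution of $L_R(e)$. By (ii), $L_R(e)$ is not projective, so the first differential is non-zero. It is injective since $T(e)$ is simple. Hence $\depth A\geq1$. The upper bound is Lemma~\ref{lem:bounds}(ii).
\end{proof}

The next lemma will place our pairs in the range of Theorem~\ref{thm:CP}. Note that $\pdim Q=\injdim Q$ by duality.

\begin{Lemma}\label{lem:pd}
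Each of the following conditions implies $\pdim Q\leq n-1$.
\begin{enumerate}[\normalfont(i)]
\item $\Ext_A^n(T(s),\Delta(x))=0$ whenever $\ell(s)=1$, $m_s\neq0$ and $\ell(x)=n$.
\item $\sum_{\ell(s)=1}m_s=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\pdim Q$ is finite, it is the largest $i$ with $\Ext^i_A(Q,A)\neq0$. By Lemma~\ref{lem:bounds}(i), it suffices to prove $\Ext^n_A(Q,\Delta(x))=0$ when $\ell(x)=n$. The minimal tilting coresolution of $\Delta(x)$ ends with a surjection $\partial\colon T^{n-1}\to T(e)^{m_x}$. For $T'\in\add T$, the group $\Ext^n_A(T',\Delta(x))$ is the cokernel of $\Hom_A(T',\partial)$.

Every map $T(e)\to Q$ factors through $K^1$. By Lemmas~\ref{lem:BGG}(i) and~\ref{lem:bounds}(i), $K^1$ is a sum of modules $T(s)$ with $\ell(s)=1$ and $m_s\neq0$. Dually, every map $Q\to T(e)$ factors through such a sum. So (i) is sufficient.

We show that (ii) implies (i). If $\ell(u)=1$, the minimal tilting coresolution of $\Delta(u)$ is $T(u)\to T(e)^{m_u}$, and so $\dim\Hom_A(T(u),T(e))=m_u$. Let $s$ be the unique element of length one with $m_s\neq0$, and let $f$ span $\Hom_A(T(s),T(e))$. The summands of $T^{n-1}$ have labels of length at most one, and $\partial$ is radical. So $\partial$ vanishes on all summands except the copies of $T(s)$, where it is $f$ times a scalar matrix. This matrix has rank $m_x$ because $\partial$ is surjective. Hence $\Hom_A(T(s),\partial)$ is surjective.
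\end{proof}

We can now prove the algebraic form of Theorem~A.

\begin{Theorem}\label{thm:algebraic}
Let $A$ have a pure length function of height $n$. Then
\[
\gldim A=2n\qquad\text{and}\qquad Q\ldom_AA=2\depth A.
\]
For a proper direct summand $Q'$ of $T$, the pair $(A,Q')$ is a relative $d$-Auslander pair if and only if $Q'\cong Q$, $\depth A=n$ and $d=2n$.
\end{Theorem}
\begin{proof}
Choose $x$ of length $n$ with $m_x\neq0$. The minimal tilting complex of $\Delta(x)$ ends with $T(e)^{m_x}$ in degree $n$. That of $\nabla(x)$ starts with the same module in degree $-n$. The identity of this module defines a morphism $\nabla(x)\to\Delta(x)[2n]$. It is not null-homotopic, as all differentials are radical. Together with Lemma~\ref{lem:bounds}(iii), this gives $\gldim A=2n$.

The second formula is Proposition~\ref{prop:domdim} for $I=\{e\}$. If $I$ contains some $u\neq e$, the same proposition and Lemma~\ref{lem:bounds}(ii) give $Q_I\ldom_AA\leq2(n-\ell(u))<2n$. Since $\depth A\leq n$, the last assertion follows.
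\end{proof}

\section{Perverse sheaves and algebraic groups}\label{sec:main}

\subsection{Perverse sheaves}
Let $X=\bigsqcup_{w\in W}X_w$ be as in the introduction, with inclusions $j_w\colon X_w\cong\mathbb C^{\ell(w)}\to X$. Order $W$ by inclusion of closures. The perverse sheaves constructible along the strata form a highest weight category $A_X\lmod$, with
\[
\Delta(w)=j_{w!}k[\ell(w)],\qquad\nabla(w)=Rj_{w*}k[\ell(w)].
\]
Moreover, $\cD$ is the derived category of complexes constructible along the strata. These facts are proved in \cite[3.2 and 3.3]{BGS}, by arguments valid over any field; see also \cite{CW}. The duality $(-)^\natural$ is Verdier duality.

The strata give a basis of $H^*(X;k)$. Since $X$ is connected, there is exactly one point stratum $X_e$. So $\ell$ is a length function of height $n$, and $T(e)$ is the skyscraper sheaf $\delta$. For flag varieties, the vanishing in the next proof is well known, compare \cite{BBM}.

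\begin{Lemma}\label{lem:constant}
We have $K\cong k_X$, and so $\Psi^i\cong\HH^i(X,-)$. The function $\ell$ is pure, with $m_w=1$ for all $w$.
\end{Lemma}
\begin{proof}
As $X$ is compact, $\HH^*(X,\Delta(u))$ is $k$ in degree $\ell(u)$, and $\HH^*(X,\nabla(u))$ is $k$ in degree $-\ell(u)$. Let $w\neq e$. There are exact sequences
\[
0\to T'\to T(w)\to\delta^c\to0,\qquad0\to\delta^c\to T(w)\to T''\to0,
\]
where $T'$ is filtered by modules $\Delta(u)$ and $T''$ by modules $\nabla(u)$, with $u\neq e$. Hence $\HH^*(X,T(w))$ lies in degree zero. Furthermore, in
\[
\HH^0(X,\delta^c)\to\HH^0(X,T(w))\to\HH^0(X,\delta^c)
\]
the first map is surjective and the second is injective. Their composite is zero, because $\delta$ is not a summand of $T(w)$. So $\HH^*(X,T(w))=0$, and Lemma~\ref{lem:K}(ii) gives $K\cong k_X$. Purity now follows from the first sentence of the proof.
\end{proof}

\begin{Theorem}\label{thm:geometry}
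The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item $\gldim A_X=2n$ and $Q_X\ldom_{A_X}A_X=2\rHd(X)$.
\item A proper direct summand $Q'$ of $T$ forms a relative Auslander pair with $A_X$ if and only if $Q'\cong Q_X$ and $k_X[n]$ is perverse.
\item Suppose that $X$ is irreducible or has second Betti number one. Then $l=\pdim Q_X\leq n-1$. If also $k_X[n]$ is perverse, then $Q_X$ is a $(2n,l,l)$-quasi-precluster tilting $\Lambda_X$-module.
\end{enumerate}
\end{Theorem}
\begin{proof}
The cohomology of an object of $\cD$ is its perverse cohomology. So $\depth A_X=\rHd(X)$ by Lemma~\ref{lem:constant}. By Lemma~\ref{lem:bounds}(ii), this number is $n$ exactly when $k_X[n]$ is perverse. Thus (i) and (ii) follow from Theorem~\ref{thm:algebraic}.

For (iii), it suffices by Theorem~\ref{thm:CP} to bound $l$. If the second Betti number is one, apply Lemma~\ref{lem:pd}(ii). Suppose that $X$ is irreducible, with dense stratum $X_x$, and let $\ell(s)=1$. By duality and Lemma~\ref{lem:pd}(i), we must show that $\Ext^n(\nabla(x),T(s))=0$.

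The triangle $\delta\to T(s)\to\nabla(s)\xrightarrow{c}\delta[1]$ gives the exact sequence
\[
\Ext^{n-1}(\nabla(x),\nabla(s))\to\Ext^n(\nabla(x),\delta)\to\Ext^n(\nabla(x),T(s))\to\Ext^n(\nabla(x),\nabla(s)).
\]
The minimal tilting complex of $\nabla(x)$ has the term $\delta$ in degree $-n$. So the last group is zero and the second is one-dimensional. It remains to see that the first map is non-zero. As $c$ is invertible on hypercohomology, it is enough to find a morphism $Rj_{x*}k\to Rj_{s*}k$ which is non-zero on $\HH^0(X,-)$.

Since $X_s$ is contractible, $j_s^*Rj_{x*}k$ is a sum of shifted constant sheaves. Since $X_x$ is dense, the section $1$ of $j_{x*}k$ has non-zero germs along $X_s$. So there is a morphism $j_s^*Rj_{x*}k\to k_{X_s}$ sending this section to $1$. Its adjoint is the required morphism.
\end{proof}

\subsection{Principal blocks}
For the rest of this section, $k$ is algebraically closed of characteristic $p>0$ and $G$ is a simple algebraic group. We follow \cite{Ja}. For a finite ideal $\pi$ of dominant weights, $\Rep_\pi$ is the category of $G$-modules whose composition factors are labelled by $\pi$. It is a highest weight category with a simple preserving duality.

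We write $M_\pi$ for the largest quotient of $M$ in $\Rep_\pi$. On modules with a Weyl filtration the functor $M\mapsto M_\pi$ is exact. It keeps the Weyl factors labelled by $\pi$, and the other factors filter the kernel of $M\to M_\pi$.

In both applications below, $T(e)$ is the trivial module. If $M$ has a Weyl filtration, then $\dim\Psi^i(M)$ counts the trivial summands in degree $i$ of its minimal tilting coresolution. So it can be computed in any $\Rep_\pi$ containing $M$. We need the following observation of Benson and Carlson \cite{BC}.

\begin{Lemma}\label{lem:trace}
If $M$ is an indecomposable $G$-module and $p\mid\dim M$, then $k$ is not a summand of $M\otimes N$ for any $G$-module $N$.
\end{Lemma}
\begin{proof}
A composite $k\to M\otimes N\to k$ is the trace of the induced endomorphism $M\to N^*\to M$. This endomorphism is a scalar plus a nilpotent map, so its trace is zero.
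\end{proof}

Assume that $G$ is simply connected and $p\geq h$. Let $W^+$ be the set of elements $w$ of the affine Weyl group with $w\cdot0$ dominant. We order it by strong linkage, and write $\Delta(w)$ for $\Delta(w\cdot0)$. The Coxeter length $\ell$ is strictly monotone on $W^+$ \cite[II.6.6]{Ja}, and $W^+$ has a unique element of length one. For a finite ideal $\pi\subseteq W^+$, let $A_\pi$ be the basic algebra with $A_\pi\lmod\simeq\Rep_\pi$. Put $\pi_m=\{w\in W^+\mid\ell(w)\leq m\}$.

For each simple affine reflection $s$ there is a wall-crossing functor $\Theta_s$, with the following properties \cite[II.6.3, II.7 and II.E]{Ja}.
\begin{enumerate}[(a)]
\item It is exact and self-adjoint, and it preserves Weyl filtrations and tilting modules.
\item The module $\Theta_s\Delta(w)$ is zero if $ws\notin W^+$. Otherwise its Weyl factors are $\Delta(w)$ and $\Delta(ws)$.
\item If $ws\in W^+$ and $\ell(ws)>\ell(w)$, there is an exact sequence $0\to\Delta(ws)\to\Theta_s\Delta(w)\to\Delta(w)\to0$, and $L(w)$ is a composition factor of $\Theta_sL(w)$.
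\end{enumerate}

\begin{Theorem}\label{thm:groups}
Let $\pi\subseteq W^+$ be a finite ideal containing $\pi_m$, where $m\geq1$. Then $\ell$ is a pure length function on $A_\pi$, and $\depth A_\pi\geq m$. In particular, for every $n\geq1$ the pair $(A_{\pi_n},Q)$ is a relative $2n$-Auslander pair, with $\gldim A_{\pi_n}=2n$ and $\pdim Q=\injdim Q\leq n-1$.
\end{Theorem}
\begin{proof}
Let $T'$ be a tilting module in the principal block. Then $\Theta_sT'$ is a summand of a tensor product $T''\otimes N$, where $T''$ is the translate of $T'$ to a wall. By Weyl's dimension formula and $p\geq h$, each Weyl factor of $T''$ has dimension divisible by $p$. So the same holds for each indecomposable summand of $T''$. By Lemma~\ref{lem:trace}, $k$ is not a summand of $\Theta_sT'$. Applying $\Theta_s$ to a tilting coresolution, we get
\begin{equation}\label{eq:wall}
\Psi^*(\Theta_sM)=0\quad\text{for every $M$ in the principal block with a Weyl filtration.}
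\end{equation}
In the situation of (c), this gives $\Psi^{i+1}(\Delta(ws))\cong\Psi^i(\Delta(w))$. Every element of $W^+$ is reached from $e$ by such steps. So $\ell$ is pure and all $m_w$ are equal to $1$, as in \cite{Gr}.

Let $w\in\pi$, and let $P$ be the projective cover of $L(w)$ in $\Rep_\pi$. There is an $s$ with $ws\in W^+$ and $\ell(ws)>\ell(w)$: take the first wall met on leaving a generic point of the alcove of $w$ in the direction $\rho$. Choose a finite ideal $\pi'$ containing $\pi$ and $\pi s\cap W^+$. Let $P'$ be the projective cover of $L(w)$ in $\Rep_{\pi'}$.

By (b), $\Theta_s$ maps $\Rep_\pi$ into $\Rep_{\pi'}$. For $M\in\Rep_\pi$ we have
\[
\Hom_G((\Theta_sP')_\pi,M)\cong\Hom_G(P',\Theta_sM).
\]
This functor of $M$ is exact, and by (c) it does not vanish on $L(w)$. So $P$ is a summand of $(\Theta_sP')_\pi$.

The kernel $U$ of $\Theta_sP'\to(\Theta_sP')_\pi$ is filtered by modules $\Delta(u)$ with $u\notin\pi$, and hence with $\ell(u)>m$. By \eqref{eq:wall} and purity,
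\[
\Psi^i((\Theta_sP')_\pi)\cong\Psi^{i+1}(U)=0\qquad\text{for }i<m.
\]
Thus $\depth A_\pi\geq m$. The last assertion follows from Theorem~\ref{thm:algebraic} and Lemma~\ref{lem:pd}(ii).
\end{proof}

\begin{Remark}
For $p>h+1$, the Finkelberg--Mirkovi\'c equivalence, proved by Bezrukavnikov and Riche \cite{BR}, identifies $A_\pi$ with $A_X$ for a union $X$ of Schubert varieties in an affine Grassmannian. The proof above does not use this equivalence.
\end{Remark}

\subsection{Tensor space}
Let $G$ be $\mathrm{Sp}_{2N}$ or $\mathrm{SO}_{2N}$, with natural module $V$. For a weight $\lambda$, put $|\lambda|=\sum_i|\lambda_i|$; we call this its degree. The dominant weights of $V^{\otimes r}$ form the saturated set
\[
\pi(r)=\{\lambda\text{ dominant}\ :\ |\lambda|\leq r,\ |\lambda|\equiv r\bmod2\}.
\]
The Schur algebra $S_G(r)$ is the generalised Schur algebra with module category $\Rep_{\pi(r)}$.

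\begin{Theorem}\label{thm:tensor}
Assume $p\mid N$ and $0<2n<p$. Then $(S_G(2n),V^{\otimes2n})$ is a relative $2n$-Auslander pair, with $\gldim S_G(2n)=2n$ and $l=\pdim V^{\otimes2n}\leq n-1$. Consequently, $V^{\otimes2n}$ is a $(2n,l,l)$-quasi-precluster tilting module over the Brauer algebra $B_{2n}(0)$.
\end{Theorem}
\begin{proof}
Since $N>2n$, the elements of $\pi(2n)$ are partitions. For two of them of equal degree, the decomposition number $[\Delta(\lambda):L(\mu)]$ is the corresponding one for the Levi subgroup $\mathrm{GL}_N$ \cite[II.5.21]{Ja}. It is $\delta_{\lambda\mu}$, because polynomial representations of degree less than $p$ are semisimple. So we may order $\pi(2n)$ by declaring $\mu<\lambda$ when $|\mu|<|\lambda|$, without changing the standard modules. Then $\ell(\lambda)=|\lambda|/2$ is a length function of height $n$.

The module $V$ is minuscule and self-dual. So $V\otimes\Delta(\nu)$ is filtered by the Weyl modules $\Delta(\nu\pm\varepsilon_i)$ with dominant highest weight. As $p\mid\dim V$, Lemma~\ref{lem:trace} gives
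\begin{equation}\label{eq:tensor}
\Psi^*(V\otimes M)=0\quad\text{for every $M$ with a Weyl filtration.}
\end{equation}

We first show that $\Psi^*(\Delta(\mu))$ lies in degree $r/2$ whenever $|\mu|=r$ is even and $r\leq2n$. This is clear for $r=0$. Otherwise remove a box from $\mu$ to get $\nu$. There is an exact sequence
\[
0\to U\to V\otimes\Delta(\nu)\to U'\to0,
\]
where $U$ has Weyl factors of degree $r$ and $U'$ has Weyl factors of degree $r-2$. Weights of degree $r$ are incomparable, so $U$ is the direct sum of its Weyl factors, and $\Delta(\mu)$ is one of them. By \eqref{eq:tensor}, $\Psi^{i+1}(U)\cong\Psi^i(U')$, and the claim follows by induction. For $r=2$ we have $U'=k$, which shows that $\sum_{\ell(\mu)=1}m_\mu=1$.

Next let $P$ be projective in $\Rep_{\pi(2n)}$. Choose a surjection $P'\to V\otimes P$ with $P'$ projective in $\Rep_{\pi(2n+1)}$. The surjection $V\otimes P'\to V\otimes V\otimes P\to P$ shows that $P$ is a summand of $(V\otimes P')_{\pi(2n)}$. Let $Z$ be the kernel of $P'\to P'_{\pi(2n-1)}$. Its Weyl factors have degree $2n+1$. In the exact sequence
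\[
0\to(V\otimes Z)_{\pi(2n)}\to(V\otimes P')_{\pi(2n)}\to V\otimes P'_{\pi(2n-1)}\to0,
\]
the first term has only Weyl factors of degree $2n$, and $\Psi^*$ vanishes on the last term. So $\Psi^*(P)$ lies in degree $n$.

Since $K\neq0$, we have $\Psi^*(S_G(2n))\neq0$. It follows that $m_\mu\neq0$ for some $\mu$ of length $n$. Thus $\ell$ is pure and the depth is $n$.

We claim that $\add V^{\otimes2n}=\add Q$. The module $V^{\otimes2n}$ is tilting, and it has no trivial summand by Lemma~\ref{lem:trace}. Let $\lambda\in\pi(2n)$ have degree $r>0$. As $r<p$, the value on $V$ of the Schur functor of $\lambda$ is a summand of $V^{\otimes r}$. It has highest weight $\lambda$, so it has $T(\lambda)$ as a summand. Finally, $V$ is a summand of $V\otimes V^*\otimes V$, so $V^{\otimes r}$ is a summand of $V^{\otimes2n}$. This proves the claim.

Now apply Theorem~\ref{thm:algebraic}, Lemma~\ref{lem:pd}(ii) and Theorem~\ref{thm:CP}. Since $N>2n$, the invariant theory of \cite{DP} identifies $\End_G(V^{\otimes2n})^{op}$ with $B_{2n}(\pm2N)=B_{2n}(0)$.
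\end{proof}

\section{Examples}\label{sec:examples}

In this section, we illustrate Theorem~\ref{thm:geometry}. Schubert varieties are stratified by their Schubert cells.

\begin{Example}
Let $X=G/P$ be a complex partial flag variety and $k=\mathbb C$. Then $A_X\lmod$ is the principal block of the corresponding parabolic category $\mathcal O$ \cite[3.5]{BGS}. As $X$ is smooth, $(A_X,Q_X)$ is a relative $2\dim(G/P)$-Auslander pair. For $X=\mathbb P^n$, the module $Q_X$ is projective-injective, and $A_X$ is a higher Auslander algebra in Iyama's sense.

More generally, $k_X[n]$ is perverse over every field when $X$ is a local complete intersection, by a theorem of L\^e; see \cite{MS}. This applies to every union of Schubert divisors in $G/P$.
\end{Example}

\begin{Example}
Suppose that $k_X[n]$ is perverse. For $1\leq m\leq n$, let $Y$ be the union of the strata of dimension at most $m$. The kernel of $k_X\to k_Y$ is an iterated extension of the objects $\Delta(w)[-\ell(w)]$ with $\ell(w)>m$. So $k_Y$ has no perverse cohomology below degree $m$, and $(A_Y,Q_Y)$ is a relative $2m$-Auslander pair. These are the geometric counterparts of the algebras $A_{\pi_m}$.
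\end{Example}

\begin{Example}
Let $k=\mathbb C$, and let $X=\overline{\mathrm{Gr}}{}^\lambda$ be a spherical Schubert variety of positive dimension in an affine Grassmannian. Then $(A_X,Q_X)$ is a relative Auslander pair if and only if all weight spaces of the irreducible representation $V(\lambda)$ of the dual group have dimension at most one.

Indeed, if $k_X[n]$ is perverse, then it is an indecomposable object of the semisimple Satake category. So it is the intersection complex. By \cite{Lu}, the total dimensions of the stalks of that complex are the weight multiplicities of $V(\lambda)$. Conversely, if these stalks are one-dimensional, then the natural map from $k_X[n]$ to the intersection complex is an isomorphism.
\end{Example}

The relative Auslander property can depend on the field.

\begin{Example}
Let $X$ be the quasi-minuscule Schubert variety in the affine Grassmannian of $\mathrm{Sp}_{2r}$. It has dimension $2r$. Its only singular point $x$ has the neighbourhood $\mathbb C^{2r}/\{\pm1\}$, with link $\mathbb{RP}^{4r-1}$. So $\rHd(X)$ is the minimum of $2r$ and the least $i$ with
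\[
H^i_{\{x\}}(X;k)\cong\widetilde H^{i-1}(\mathbb{RP}^{4r-1};k)\neq0.
\]
The global dimension of $A_X$ is $4r$ over every field. The relative dominant dimension is $4r$ if $\operatorname{char}k\neq2$, and it is $4$ if $\operatorname{char}k=2$.
\end{Example}

\section{Singularity categories and Cohen--Macaulay modules}\label{sec:sing}

Our aim in this section is to describe the algebra $\Lambda=\End_A(Q)^{op}$, where $A$ has a pure length function of height $n$. We make no assumption on the depth.

\subsection{Passing to a dg algebra}
Fix a dg algebra $E$ and a triangle functor $\Gamma\colon\cD\to\mathsf D(E)$ with $\Gamma K\cong E$, such that the induced maps $\Psi^i(F)\to H^i(\Gamma F)$ are bijective. One can always take $E=\RHom_A(K,K)$ and $\Gamma=\RHom_A(K,-)$. For $A=A_X$, Lemma~\ref{lem:constant} allows us to take the cochain algebra $E=C^*(X;k)$ and $\Gamma=R\Gamma(X,-)$.

By Lemma~\ref{lem:BGG}(ii), $H^*(E)$ lies in even degrees between $0$ and $2n$, with $H^0(E)=k$ and $H^{2n}(E)\neq0$. Let $\Dfd(E)$ be the category of dg modules with finite-dimensional total cohomology. Since $\Gamma Q=0$, there is an induced functor $\overline\Gamma\colon\cD/\thick Q\to\Dfd(E)$.

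\begin{Prop}\label{prop:quotient}
The functor $\overline\Gamma$ is an equivalence. It induces a triangle equivalence
\[
\Dsg(\Lambda)\simeq(\Dfd(E)/\per E)^{op},
\]
under which $\RHom_A(F,Q)$ corresponds to $\Gamma F$ for each $F\in\cD$.
\end{Prop}
\begin{proof}
We begin with two vanishing statements. Let $M$ be a dg module with $\inf M\geq j$. Choose a map from a sum of copies of $E[-j]$ to $M$ which is bijective on $H^j$. Since $H^0(E)=k$ and $H^1(E)=0$, its cone has no cohomology in degrees at most $j$. Iterating, we write $M$ as a homotopy colimit of objects $M_r$, where $M_j=0$ and the cone of $M_r\to M_{r+1}$ is a sum of copies of $E[-r]$. If $H^{\geq j}(N)=0$, then all $\Hom(M_r,N)$ vanish, and the tower $\Hom(M_r,N[-1])$ has surjective maps. Hence
\begin{equation}\label{eq:vanE}
\Hom_{\mathsf D(E)}(M,N)=0\quad\text{if }H^{<j}(M)=0\text{ and }H^{\geq j}(N)=0.
\end{equation}
By silting reduction \cite[Theorem~3.7]{IY}, the object $T(e)$ has no positive self-extensions in $\cD/\thick Q$. In this quotient, the minimal tilting complex writes any $F$ as an iterated extension of the objects $T(e)[-i]$ with $\Psi^i(F)\neq0$. Therefore
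\begin{equation}\label{eq:vanD}
\Hom_{\cD/\thick Q}(F,F_1)=0\quad\text{if }\Psi^{<j}(F)=0\text{ and }\Psi^{\geq j}(F_1)=0.
\end{equation}

Let $F,F_1\in\cD$, and choose $j$ with $\Psi^{\geq j}(F_1)=0$. Finitely many steps of the construction above, with $K$ in place of $E$, give a triangle $F'\to F\to F''\to$ with $F'\in\thick K$ and $\Psi^{<j}(F'')=0$. By \eqref{eq:vanE} and \eqref{eq:vanD}, replacing $F$ by $F'$ changes neither $\Hom_{\cD/\thick Q}(F,F_1)$ nor $\Hom(\Gamma F,\Gamma F_1)$. There are no non-zero morphisms from $\thick K$ to $\thick Q$, so
\[
\Hom_{\cD/\thick Q}(F',F_1)\cong\Hom_\cD(F',F_1)\cong\Hom(\Gamma F',\Gamma F_1).
\]
Thus $\overline\Gamma$ is fully faithful.

Let $0\neq M\in\Dfd(E)$ and $j=\inf M$. Choose a map $M_{j+1}\to\Gamma T(e)[-j]$ which is non-zero on $H^j$. By \eqref{eq:vanE}, it extends to $M$. The cocone of the extension has smaller total cohomology than $M$. By induction, $M$ lies in the essential image of $\overline\Gamma$. So $\overline\Gamma$ is an equivalence. As $\thick K$ is idempotent complete, its image is $\per E$.

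Let $\varepsilon\in R$ be the projection onto $Q$. Left $\varepsilon R\varepsilon$-modules are right $\Lambda$-modules, and multiplication by $\varepsilon$ induces $\Db(R\lmod)/\thick L_R(e)\simeq\Db(\rmod\Lambda)$ by \cite{Mi}. Hence $\RHom_A(-,Q)$ induces a duality between $\cD/\thick K$ and $\Db(\rmod\Lambda)$, which sends $Q$ to $\Lambda$. So $\Dsg(\Lambda)$ is dual to $\cD/\thick(K\oplus Q)\simeq\Dfd(E)/\per E$.
\end{proof}

\subsection{The Gorenstein property}
We will recognise non-perfect dg modules by the width of their cohomology.

\begin{Lemma}\label{lem:width}
Let $0\neq F\in\thick K$. Let $a$ and $b$ be the least and greatest degrees in which $\Psi^*(F)\neq0$. Then $b-a\geq2n$. If equality holds, then $F$ is a sum of copies of $K[-a]$.
\end{Lemma}
\begin{proof}
Since $\Hom(K,K[1])=0$, each cohomology module of $\Phi F$ is a sum of copies of $L_R(e)$. Truncating $\Phi F$ gives a filtration of $F$ with factors $K^{c_j}[-j]$ for $j_0\leq j\leq j_1$, where $c_{j_0},c_{j_1}\neq0$. The factor $j_0$ is a subobject and the factor $j_1$ is a quotient. So $\Psi^0(K)^{c_{j_0}}$ injects into $\Psi^{j_0}(F)$, and $\Psi^{j_1+2n}(F)$ surjects onto $\Psi^{2n}(K)^{c_{j_1}}$. Hence $a=j_0$ and $b=j_1+2n$, which gives both assertions.
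\end{proof}

\begin{Theorem}\label{thm:Gorenstein}
The algebra $\Lambda$ has infinite global dimension. It is Iwanaga--Gorenstein if and only if $K^\natural\cong K[2n]$. In that case $(A,Q)$ is a relative $2n$-Auslander pair, and $\Lambda$ has self-injective dimension $2\pdim_AQ$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:width}, $\Gamma T(e)$ is not perfect. So $\Dsg(\Lambda)\neq0$ by Proposition~\ref{prop:quotient}.

Let $\bS$ be the Serre functor of $\cD$. Serre duality shows that $(\bS K)^\natural$ satisfies the hypothesis of Lemma~\ref{lem:K}(ii) for $w=e$. So $\bS K\cong K^\natural$. It also gives $\RHom_A(\bS^{-1}Q,Q)\cong D\Lambda$. The duality $(-)^\natural$ gives $\Lambda\cong\Lambda^{op}$, so $\Lambda$ is Iwanaga--Gorenstein exactly when $D\Lambda$ has finite projective dimension on one side. By Proposition~\ref{prop:quotient}, this means that $M=\Gamma\bS^{-1}Q$ is perfect. Now
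\[
H^i(M)\cong\Hom(K^\natural,Q[i])\cong\Hom(Q,K[i]).
\]
This vanishes for $i\leq0$, because $\depth A\geq1$. It vanishes for $i>2n$, because the minimal tilting complex of $K$ lies in degrees at most $2n$, by Lemmas~\ref{lem:BGG}(i) and~\ref{lem:bounds}(i). By Lemma~\ref{lem:width}, $M$ is therefore perfect if and only if it is zero.

The condition $M=0$ says that $\Hom(K^\natural,Q[i])=0$ for all $i$, that is, $K^\natural\in\thick K$. The extreme degrees of $\Psi^*(K^\natural)$ are $-2n$ and $0$, and $K^\natural$ is indecomposable. By Lemma~\ref{lem:width}, the condition is thus equivalent to $K^\natural\cong K[2n]$.

Assume that it holds. The cohomology of $K$ is then symmetric about degree $n$ and vanishes above it. So $\depth A=n$, and Theorem~\ref{thm:algebraic} applies. Moreover $\bS^{-1}Q\in\thick Q$, and $\RHom_A(-,Q)$ is fully faithful on $\thick Q$. Hence
\[
\Ext^i_\Lambda(D\Lambda,\Lambda)\cong\Hom(\bS Q,Q[i]).
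\]
Let $P_\bullet$ be the minimal projective resolution of $Q$, of length $l$, and let $\nu$ be the Nakayama functor. Then $\bS Q\cong\nu P_\bullet$ and $Q\cong P_\bullet^\natural$ are minimal complexes of injectives, in degrees $[-l,0]$ and $[0,l]$ respectively. So the displayed group vanishes for $i>2l$. An isomorphism $\nu P_l\cong P_l^\natural$ gives a non-zero element for $i=2l$. Thus $\pdim D\Lambda=2l$.
\end{proof}

We are now ready to prove Theorem~C.

\begin{Theorem}\label{thm:loops}
There is a triangle equivalence $\Dsg(\Lambda_X)\simeq\per C_*(\Omega X)/\thick k$. The algebra $\Lambda_X$ has infinite global dimension. It is Iwanaga--Gorenstein if and only if $X$ is a $k$-homology manifold, and then its self-injective dimension is $2\pdim Q_X$.
\end{Theorem}
\begin{proof}
The space $X$ is simply connected. Indeed, a loop based at $X_e$ can be moved off the origin of an open stratum of positive dimension. It can then be pushed radially into a neighbourhood of the complement of that stratum which deformation retracts onto the complement. Now use induction on the number of strata.

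Take $E=C^*(X;k)$. Then $\Gamma\delta=k$ is the module given by restriction to the base point, and $\Dfd(E)=\thick k$ by Proposition~\ref{prop:quotient}. Since $X$ is a simply connected finite complex, $\RHom_E(k,k)\simeq C_*(\Omega X)$ as dg algebras; see \cite[Section~4]{DGI}. So $\RHom_E(-,k)$ is a duality from $\Dfd(E)$ to $\per C_*(\Omega X)$, and it sends $E$ to $k$. Combining it with Proposition~\ref{prop:quotient} gives the equivalence.

The object $K^\natural$ is the dualising complex of $X$. As $X$ is simply connected, this complex is $k_X[2n]$ exactly when $X$ is a $k$-homology manifold. The remaining assertions follow from Theorem~\ref{thm:Gorenstein}.
\end{proof}

\begin{Example}
We finish with the running example of \cite{CP2}, the Schur algebra $S(2,4)$ in characteristic two. Its basic algebra is $A_{\pi_2}$ for $\mathrm{SL}_2$, and we label its simple modules by their highest weights $0$, $2$ and $4$. By Theorem~\ref{thm:groups}, $K[2]$ is a module. It is indecomposable, and by Lemma~\ref{lem:BGG}(i) its class is
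\[
[\Delta(4)]-[\Delta(2)]+[\Delta(0)]=[L(4)]+[L(0)].
\]
A non-split extension of two different simple modules is not self-dual. By Theorem~\ref{thm:Gorenstein}, the corresponding Temperley--Lieb algebra is not Iwanaga--Gorenstein. So the relative Auslander property is strictly weaker than the Gorenstein property of $\Lambda$.
\end{Example}

\end{document}
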